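\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{stmaryrd}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cur}[1]{\left\llbracket{#1}\right\rrbracket}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}

\title{A short construction of stationary and stable varifolds with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of two theorems of De Lellis, Hirsch and Spolaor, in which catenoidal necks or floating disks of a stationary hypersurface accumulate at a flat point of density $2$ in a $C^{1,\alpha}$ metric on $\R^{m+1}$. Both the surface and the metric are given by explicit formulas. The examples are embedded, and the metric does not depend on $\alpha<1$.
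\end{abstract}

\maketitle

\section{Introduction}

By Allard's theorem \cite{All}, a stationary integral varifold is regular on a dense open subset of its support. The theorem does not describe the varifold near a point whose tangent cone is a plane of higher multiplicity. De Lellis, Hirsch and Spolaor showed in \cite[Theorems 1.1 and 1.2]{DHS} that, in a $C^{1,\alpha}$ ambient metric, such a point can be a limit of handles, or of triple junctions of a stable surface. This note gives a short proof of both results, in the following somewhat stronger form. Throughout, $m\geq 2$.

\begin{theorem}\label{t:necks}
On $\R^{m+1}$ one can find a metric $g$, of class $C^{1,\alpha}$ for all $\alpha\in[0,1)$, and a $g$-stationary $m$-dimensional integral current $T$ without boundary, with these properties:
\begin{enumerate}
\item $T=\cur{\Sigma}$, where $\Sigma$ is a smooth $g$-minimal hypersurface, properly embedded in $\R^{m+1}\setminus\{0\}$;
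\item the varifold of $\Sigma$ has a unique tangent cone at $0$, the plane $\R^m\times\{0\}$ with multiplicity $2$;
\item $\Sigma\cap\bB_r$ has infinite genus for each $r>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:disks}
On $\R^{m+1}$ one can find a metric $g$, of class $C^{1,\alpha}$ for all $\alpha\in[0,1)$, disjoint round $(m-1)$-spheres $\gamma_k$, and a smooth stable $g$-minimal hypersurface $\Sigma$, properly embedded in $\R^{m+1}\setminus(\{0\}\cup\bigcup_k\gamma_k)$, whose multiplicity one varifold $V$ is $g$-stationary in all of $\R^{m+1}$. Moreover:
\begin{enumerate}
\item the spheres $\gamma_k$ converge to $0$ and have finite total $\cH^{m-1}$ measure;
\item $V$ has a unique tangent cone at $0$, the plane $\R^m\times\{0\}$ with multiplicity $2$;
\item near each $\gamma_k$ the surface $\Sigma$ has three components, which meet along $\gamma_k$ at angles $2\pi/3$.
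\end{enumerate}
\end{theorem}

In both cases $g$ is conformally Euclidean, smooth away from the origin, and Euclidean outside a compact set. The surfaces in \cite{DHS} are only immersed, and the question of an embedded example is raised there. Theorem \ref{t:necks} answers it for $C^{1,\alpha}$ metrics. It says nothing about embedded examples in smooth metrics or in Euclidean space.

The closest later work is by De Lellis, Hirsch, Lihn and Spolaor \cite{DHLS}. For $m\geq3$ they obtain an immersed example with infinite topology in a $C^\infty$ metric, by solving a nonlinear problem on the catenoid in weighted H\"older spaces. They also announce a two-dimensional example of multiplicity $3$. Their theorem does not cover the stable case, and we do not recover its smoothness of the metric.

The two local models used below come from \cite{DHS}. So does the plan of gluing them with cutoff functions and then calibrating the result in a conformal metric. Adapting a metric to a closed form is an older idea, see \cite{DDH,Zhang}. Bent catenoids were used by Brakke \cite[Section 6.1]{Brakke} to construct singular varifolds of bounded mean curvature, see also \cite{KM}. No result of these papers is used in the proofs.

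\subsection{Strategy of the proof}
In \cite{DHS} the necks are fitted between two intersecting minimal graphs, the calibration is patched together from several forms in normal coordinates, and the conformal factor is mollified across the plane of symmetry. All three steps can be dropped.

We use no background surface: each neck is glued directly to the next one, without matching heights or slopes. The $k$-th neck lies at distance $4^{-k}$ from the origin and has radius $a_k=4^{-k^2-2}$. Factors of the form $C^k$ are negligible compared with any power of $a_k$, and the ratio $a_k/a_{k+1}$ is such a factor. Up to these factors, the two sheets in the $k$-th gluing region are $a_k$ apart and have mean curvature at most $a_k$. A single explicit vector field then provides the calibration and the conformal factor. The latter can be cut off in the gap between the sheets, at a cost of $a_k^{1-\alpha}$ in the $C^{1,\alpha}$ norm.

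\subsection{Notation}
Points of $\R^{m+1}$ are written $(x,z)\in\R^m\times\R$. Open balls are denoted by $B_r(p)$ in $\R^m$ and by $\bB_r(p)$ in $\R^{m+1}$, and the center is omitted when it is $0$. The Euclidean metric is $\delta$. Norms, derivatives and Hausdorff measures refer to it. For currents and varifolds we follow \cite{Simon}; in particular masses are only required to be locally finite.

The genus of an orientable manifold is the supremum of the number of disjoint closed connected two-sided hypersurfaces which can be removed without disconnecting any component. For $m=2$ this is the usual notion. Our proof also shows that the first Betti number of $\Sigma\cap\bB_r$ is infinite.

\section{The models}\label{s:models}

We prove the two theorems together. Let $\theta=\pi/2$ for Theorem \ref{t:necks} and $\theta=\pi/3$ for Theorem \ref{t:disks}. Put $\sigma=\sin\theta$ and
\[
c(s)=0\quad\text{for }0\leq s\leq1,\qquad
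c(s)=\int_1^s\frac{\sigma\,d\tau}{\sqrt{\tau^{2m-2}-\sigma^2}}\quad\text{for }s\geq 1 .
\]
For $s>1$ we have $c'/\sqrt{1+c'^2}=\sigma s^{1-m}$. Since $x/|x|^m$ is divergence free, the graphs of $\pm c(|x|)$ over $\{|x|>1\}$ are minimal. They leave the sphere $\{|x|=1,\,z=0\}$ in the conormal directions $(x\cos\theta,\pm\sin\theta)$.

For $\theta=\pi/2$ the two graphs and the sphere form the \emph{catenoid}. This is the smooth minimal hypersurface $\{|x|=R(z)\}$, where $R''=(m-1)R^{2m-3}$, $R(0)=1$ and $R'(0)=0$.

For $\theta=\pi/3$ we add the disk $B_1\times\{0\}$, whose conormal is $(-x,0)$, and obtain the \emph{floating disk} of \cite{DHS}. The three conormals form angles of $2\pi/3$, so their sum vanishes. By the divergence theorem this model too is stationary in the Euclidean metric.

We need the following bounds:
\begin{equation}\label{e:c}
0<c'(s)\leq\frac1{\sqrt{s^2-1}}\ \text{ and }\ c(s)\leq\log(2s)\quad(s>1),\qquad
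|c^{(j)}(s)|\leq Cs^{-j}\quad(s\geq2,\ 1\leq j\leq4).
\end{equation}
The first holds because $\sigma\leq1$ and $m\geq2$, and the second follows by integration. For the third, note that $c'(s)=s^{1-m}f(1/s)$ with $f$ smooth on $[0,1/2]$.

\section{The calibration and the conformal factor}\label{s:calibration}

Let $u$ be any smooth function on an open set $\Omega\subset\R^m$. On $\Omega\times\R$ define
\begin{equation}\label{e:q}
W=\sqrt{1+|\nabla u|^2},\qquad h=\dv\frac{\nabla u}{W},\qquad t=z-u(x),\qquad q=\frac{2th}{W}+t^2h^2 .
\end{equation}
Thus $h$ is the mean curvature of the graph of $u$, and $q$ vanishes wherever $h$ does.

\begin{lemma}\label{l:calibration}
Let $g=e^{\varphi/m}\delta$, where $\varphi=q$ in a neighborhood $N\subset\Omega\times\R$ of the graph $G$ of $u$. Then $G$ is minimal and stable with respect to $g$.
\end{lemma}

\begin{proof}
The $m$-dimensional area element of $g$ is $e^{\varphi/2}\,d\cH^m$. The vector field
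\[
Y=\Big(-\frac{\nabla u}{W},\ \frac1W+th\Big)
\]
satisfies $\dv Y=-h+h=0$, and $|Y|^2=1+q\leq e^{\varphi}$ in $N$. On $G$ we have $\varphi=0$, and $Y$ is the upward unit normal $\nu$. Let $K\subset G$ be a compact smooth domain, and let $K_s$ be a smooth variation of $K$ which fixes its boundary. For small $s$ the variation stays in $N$, so the flux of $Y$ through $K_s$ is constant by Stokes' theorem. Hence
\[
\Area_g(K_s)=\int_{K_s}e^{\varphi/2}\,d\cH^m\geq\int_{K_s}Y\cdot\nu_s\,d\cH^m=\int_KY\cdot\nu\,d\cH^m=\Area_g(K).
\]
Therefore the first variation vanishes and the second variation is nonnegative.
\end{proof}

\section{The construction of the examples}

For $k\geq1$ set
\[
r_k=4^{-k},\qquad a_k=4^{-k^2-2},\qquad p_k=r_ke_1,\qquad D_k=B_{a_k}(p_k),\qquad \gamma_k=\partial D_k\times\{0\}.
\]
Note that $a_k\leq r_k/16$. We write $A\lesssim B$ if $A\leq C^kB$ with $C$ independent of $k$. The choice of $a_k$ guarantees that
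\begin{equation}\label{e:scales}
\frac1{r_k}+\frac{a_k}{a_{k+1}}+\log\frac1{a_{k+1}}\lesssim1,
\qquad\text{while}\qquad
\sum_kC^ka_k^{\varepsilon}<\infty\quad\text{for all }C,\varepsilon>0 .
\end{equation}

\subsection{The gluing}
Let $c_k(x)=a_k\,c(|x-p_k|/a_k)$. Fix a smooth function $\chi\colon\R\to[0,1]$ which equals $0$ near $(-\infty,\frac12]$ and $1$ near $[\frac34,\infty)$. Define $u\colon\R^m\to[0,\infty)$ by $u(0)=0$, by $u=c_1$ on $\{|x|\geq r_1\}$, and by
\[
u=\chi(|x|/r_k)\,c_k+\big(1-\chi(|x|/r_k)\big)\,c_{k+1}\qquad\text{on }S_k=\{r_{k+1}\leq|x|\leq r_k\}.
\]
Then $u=c_k$ near the annulus $\{\frac34r_k\leq|x|\leq2r_k\}$, whose interior contains $\overline{D_k}$. The transition from $c_k$ to $c_{k+1}$ takes place in the interior of
\[
A_k=\{\tfrac12r_k\leq|x|\leq\tfrac34r_k\},
\]
whose distance from $p_k$ and from $p_{k+1}$ is $r_k/4\geq4a_k$. So $u$ is smooth and positive on
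\[
\Omega=\R^m\setminus\Big(\{0\}\cup\bigcup_k\overline{D_k}\Big)
\]
and vanishes elsewhere. Let $G^\pm$ be the graphs of $\pm u$ over $\Omega$, and put
\[
\Sigma=G^+\cup G^-\cup\bigcup_k\gamma_k\quad\text{if }\theta=\pi/2,\qquad\qquad
\Sigma=G^+\cup G^-\cup\bigcup_k\big(D_k\times\{0\}\big)\quad\text{if }\theta=\pi/3 .
\]
These unions are disjoint, and near $\gamma_k$ the set $\overline\Sigma$ is a rescaled and translated copy of the model. Hence $\Sigma$ is smooth and properly embedded in the open set named in the corresponding theorem.

From now on $W,h,t,q$ are given by \eqref{e:q} for this $u$. The function $h$ vanishes on $\Omega\setminus\bigcup_kA_k$ and near each $\partial A_k$.

\begin{lemma}\label{l:u}
Let $d_k=c(2)\,a_{k+1}$. Then
\begin{gather}
\sup_{S_k}u+\int_{S_k\cap\Omega}|\nabla u|\lesssim a_k,\label{e:shell}\\
u\geq d_k\quad\text{and}\quad\sum_{j=0}^4|D^ju|+\sum_{j=0}^2|D^jh|\lesssim a_k\qquad\text{on }A_k.\label{e:annulus}
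\end{gather}
\end{lemma}

\begin{proof}
Let $l\in\{k,k+1\}$ and $\rho=|x-p_l|$. On $S_k$ we have $\rho\leq1/2$. So \eqref{e:c} gives $c_l\leq a_l\log(1/a_l)\lesssim a_k$ there, and
\[
\int_{S_k\cap\Omega}|\nabla c_l|\leq Ca_l\int_{a_l}^1\frac{\rho^{m-1}\,d\rho}{\sqrt{\rho^2-a_l^2}}\leq Ca_l .
\]
On $A_k$ we have $\rho\geq r_k/4\geq2a_l$. Thus $c_l\geq c(2)a_l\geq d_k$, and $|D^jc_l|\leq Ca_l\rho^{-j}\lesssim a_k$ for $1\leq j\leq4$. The derivatives of $\chi(|x|/r_k)$ up to order four are $\lesssim1$, so the bounds on $u$ follow from the Leibniz rule. In particular $\|u\|_{C^4(A_k)}$ is bounded uniformly in $k$. The bounds on $h$ follow, because $h$ is linear in $D^2u$ with coefficients that are smooth functions of $\nabla u$.
\end{proof}

\subsection{The metric}\label{s:metric}
Fix $\psi\in C_c^\infty((-1,1))$ equal to $1$ near $0$. Let
\[
\varphi_k=\psi(t/d_k)\,q\quad\text{on }A_k\times\R,\qquad\varphi_k=0\quad\text{elsewhere}.
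\]
This function is smooth and compactly supported, and its support lies in $\{z>0\}$ because $u\geq d_k$ on $A_k$. We define
\[
\varphi(x,z)=\sum_k\big(\varphi_k(x,z)+\varphi_k(x,-z)\big),\qquad g=e^{\varphi/m}\delta .
\]
The supports of the summands shrink to the origin. Hence $g$ is smooth away from $0$ and Euclidean outside a compact set. It is also Euclidean near each $\overline{D_k}\times\R$.

On the support of $\varphi_k$ we have $|t|\leq d_k\lesssim a_k$ and $|Dt|+|D^2t|\lesssim1$. Since $1/d_k\lesssim1/a_k$, the estimate \eqref{e:annulus} gives, on this support and for $j=0,1,2$,
\[
|D^jq|\lesssim a_k^{2-j},\qquad|D^j(\psi(t/d_k))|\lesssim a_k^{-j},\qquad\text{and so}\qquad|D^j\varphi_k|\lesssim a_k^{2-j}.
\]
For every $\alpha\in[0,1)$ and all $y,y'\in\R^{m+1}$ it follows that
\[
|D\varphi_k(y)-D\varphi_k(y')|\lesssim\min\{a_k,|y-y'|\}\leq a_k^{1-\alpha}|y-y'|^\alpha .
\]
Thus $\|\varphi_k\|_{C^{1,\alpha}}\lesssim a_k^{1-\alpha}$, which is summable by \eqref{e:scales}. This proves that $g\in C^{1,\alpha}(\R^{m+1})$ for all $\alpha\in[0,1)$.

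Near $G^+$ we have $\varphi=q$. By Lemma \ref{l:calibration}, $G^+$ is minimal and stable with respect to $g$. So is $G^-$, because $(x,z)\mapsto(x,-z)$ is an isometry of $g$. The remaining points of $\Sigma$ have neighborhoods in which $g$ is Euclidean and $\Sigma$ is a catenoid or a flat disk. Hence $\Sigma$ is $g$-minimal.

\subsection{The tangent cone}
The numbers $C^ka_k$ decay faster than any power of $r_k$. Summing \eqref{e:shell} over the shells which meet $B_r$, we obtain
\[
\sup_{B_r}u+\int_{B_r\cap\Omega}|\nabla u|+\cH^m(B_r\setminus\Omega)=o(r^m)\qquad\text{as }r\downarrow0 .
\]
Put $u_r(x)=u(rx)/r$. Then $u_r\to0$ locally uniformly, while $\mathbf 1_{\Omega/r}\nabla u_r\to0$ and $\mathbf 1_{\Omega/r}\to1$ in $L^1_{\rm loc}$. By the area formula and the inequality $1\leq\sqrt{1+|\nabla u_r|^2}\leq1+|\nabla u_r|$, each of the graphs $G^\pm/r$ converges as a varifold to $\R^m\times\{0\}$. The mass of the rescaled disks tends to $0$ on compact sets. This proves (2) in both theorems. It also shows that $\Sigma$ has locally finite area, with
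\begin{equation}\label{e:area}
\cH^m(\Sigma\cap\bB_r)\leq Cr^m\qquad\text{for }r\leq1 .
\end{equation}

\subsection{Stationarity}
Let $V$ be the multiplicity one varifold of $\Sigma$. Its first variation with respect to $g$ along a field $X\in C_c^\infty(\R^{m+1};\R^{m+1})$ is
\[
\delta_gV(X)=\int_\Sigma e^{\varphi/2}\Big(\dv_\Sigma X+\tfrac12\,X\cdot\nabla\varphi\Big)\,d\cH^m .
\]
If the support of $X$ avoids $0$ and the spheres $\gamma_k$, this vanishes because $\Sigma$ is $g$-minimal. If $X$ is supported close to some $\gamma_k$, it vanishes because there $g$ is Euclidean and $V$ is one of the stationary models of Section \ref{s:models}. By a partition of unity, $\delta_gV(X)=0$ whenever $X$ vanishes near $0$.

For a general $X$, choose $\zeta_r\in C_c^\infty(\bB_r;[0,1])$ equal to $1$ near $0$, with $|\nabla\zeta_r|\leq C/r$. Since $\varphi\in C^1$, the bound \eqref{e:area} gives
\[
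|\delta_gV(X)|=|\delta_gV(\zeta_rX)|\leq C(X)\,r^{m-1}\to0\qquad\text{as }r\downarrow0 .
\]
So $V$ is $g$-stationary in $\R^{m+1}$.

\subsection{The current and its genus in the case of catenoids}
Let $\theta=\pi/2$. The open set $E=\{|z|<u(x)\}$ has boundary $\Sigma\cup\{0\}$ and lies on one side of $\Sigma$. Orient $\Sigma$ by the outer normal. Stokes' theorem gives $\partial\cur{E}=\cur{\Sigma}$ on forms which vanish near $0$. The cutoffs $\zeta_r$ remove this restriction, with an error $O(r^m)$. Hence $T=\cur{\Sigma}$ is an integral current without boundary. Its varifold is $V$, so it is stationary.

Given $r>0$, choose $j$ so large that $\Sigma\cap\{|x|<2r_j\}\subset\bB_r$. The set $\Omega\cap B_{2r_j}$ is connected: it is a punctured ball of dimension $m\geq2$, minus disjoint closed balls which accumulate only at the puncture. For each $k>j$, take an arc in this set which runs from $\partial D_j$ to $\partial D_k$ and is radial near both spheres. Its lifts to $G^+$ and $G^-$ form a loop in $\Sigma\cap\bB_r$. This loop crosses $\gamma_k$ once, transversally, and misses every other $\gamma_l$ with $l>j$. Therefore any finite number of the spheres $\gamma_k$, $k>j$, can be removed without disconnecting a component of $\Sigma\cap\bB_r$, and the loops are linearly independent in homology. This proves (3) and completes the proof of Theorem \ref{t:necks}.\qed

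\subsection{Stability in the case of floating disks}
Let $\theta=\pi/3$. The components of $\Sigma$ are $G^+$, $G^-$ and the disks $D_k\times\{0\}$. The two graphs are stable by Section \ref{s:metric}. The disks are stable because they are flat and $g$ is Euclidean near them. Hence $\Sigma$ is stable. The spheres $\gamma_k$ are disjoint and converge to $0$, and $\sum_k\cH^{m-1}(\gamma_k)=C\sum_ka_k^{m-1}<\infty$, which is (1). Finally, (3) holds because near $\gamma_k$ the metric is Euclidean and $\overline\Sigma$ is a rescaled floating disk. This completes the proof of Theorem \ref{t:disks}.\qed

\end{document}
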